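\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\Gl}{\mathfrak{gl}}
\newcommand{\hl}{\mathfrak{h}}
\newcommand{\nl}{\mathfrak{n}}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\pl}{\mathfrak{p}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\zl}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
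\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{Conjecture}

\begin{document}
\begin{center}
{\large\bf Nilpotent orbits and Howe's conjecture:\\
a short proof of the classification}\\
\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Witte determined the split reductive groups over a local non-Archimedean
field that satisfy Howe's conjecture, and those whose nilpotent orbits are
separable or finite in number. We give a short proof of this classification.
The negative results come from one invariant, obtained by differentiating
with respect to a uniformizer, and need no computations in individual root
systems. The two finiteness results come from one descent lemma, which also
applies to groups that are not split.

\tableofcontents

\section{Introduction}
Fix a connected reductive group $G$, with Lie algebra $\gl$, over a local
non-Archimedean field $F$ of characteristic $p\geq0$. Witte \cite{Wi17}
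compares the following eight statements. We keep his numbering; the
definitions are in \S\ref{s:not}.
\begin{enumerate}[label=(\arabic*),noitemsep]
 \item $p$ is good for $G$.
 \item $p$ is very good for $G$.
 \item $p\nmid\kappa_v(G)$.
 \item $p\nmid\rho_v(G)$.
 \item Every nilpotent orbit in $\gl$ is separable.
 \item The orbit of the regular nilpotent elements is separable.
 \item $G(F)$ has finitely many nilpotent orbits in $\gl(F)$.
 \item $G$ satisfies Howe's conjecture.
\end{enumerate}

For $\omega\subset\gl(F)$, let ${}^G\omega$ be the union of the
$G(F)$-conjugates of $\omega$, and let $J(\omega)$ be the space of
$G(F)$-invariant distributions on $\gl(F)$ supported in the closure of
${}^G\omega$. If $L\subset\gl(F)$ is a lattice, then $J_L(\omega)$ denotes
the space of their restrictions to $C_c(\gl(F)/L)$.

\begin{conj}[Howe]
The space $J_L(\omega)$ is finite-dimensional whenever $\omega$ is compact
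and $L$ is a lattice.
\end{conj}

Howe \cite{Ho74} settled the case of $GL_n$, and Harish-Chandra \cite{HC99}
the case $p=0$. We prove the following.

\begin{main}
For every $G$,
\[
 (2)\Longrightarrow (1)+(3)+(4)\Longleftrightarrow(5)\Longleftrightarrow(6)
 \Longrightarrow(7),
 \qquad\qquad (1)+(3)\Longrightarrow(8).
\]
If $G$ is $F$-split, then also
\[
 (7)\Longrightarrow(6),\qquad\qquad (8)\Longrightarrow(1)+(3).
\]
\end{main}

The parts of this theorem are Theorems \ref{t:howe}, \ref{t:sep} and
\ref{t:fin}. All the implications are in \cite{Wi17}, except
$(1)+(3)\Rightarrow(8)$ for non-split groups, which belongs to a question
raised there. The implication $(5)\Rightarrow(7)$ is due to McNinch
\cite[Theorem 40]{Mc04}.

For the negative results, Witte constructs invariants of rational nilpotent
orbits with values in $F/F^p$, $F^\times/(F^\times)^p$ and similar groups.
There is a separate construction for the failure of each of (1), (3) and
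(4), and the first rests on a calculation in every irreducible root system.
We use a single construction. Write $F=\Fq((\pi))$ and $\partial=d/d\pi$.
The class of $\partial Y$ modulo $[\gl,Y]$ is equivariant under $G(F)$. If
the regular orbit is inseparable, this class yields a continuous invariant
with infinitely many values. For $SL_2$ in characteristic $2$ one gets the
familiar logarithmic derivative
\[
 \begin{pmatrix}0&x\\0&0\end{pmatrix}\longmapsto \frac{\partial x}{x}.
\]
As in \cite{Wi17}, we turn invariant open sets into distributions by the
method of \cite{Ra72,Ho74}. A dilation then replaces the estimates that
\cite{Wi17} uses to prove their independence on $\gl(F)/L$.

For the positive results, Witte adapts the proof in \cite{HC99}, using
associated cocharacters and a separate study of $PGL_n$. We let $G^{ad}$ act
on $\gl^{sc}$, where all nilpotent orbits are separable in every good
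characteristic by Richardson's argument \cite{Ri67}. Kempf's instability
parabolic then supplies what is needed. (It was applied to nilpotent orbits
by Premet \cite{Pr03} and McNinch \cite{Mc04}.) The descent in Lemma
\ref{l:descent} is the idea of Howe and Harish-Chandra. We formulate it for
cosets of a lattice, and in this form it also bounds the number of rational
nilpotent orbits, without Galois cohomology.

We use no result of \cite{Wi17} or \cite{HC99}, and we need neither the
Bala--Carter theory nor the finiteness of the number of nilpotent orbits in
bad characteristic. Beyond the basic theory of reductive groups, we rely on
the three classical facts stated in \S\ref{s:quoted}.

\section{Notations}\label{s:not}
The ring of integers of $F$ is $\co$, and $\pi$ is a uniformizer. Let $\Fb$
be an algebraic closure of $F$ and $F^s\subset\Fb$ the separable closure.
Groups, Lie algebras and orbits are taken over $\Fb$ unless rational points
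are indicated. We write $gY$ for $\Ad(g)Y$. The stabilizer of $Y\in\gl$, with
its reduced structure, is $Z_G(Y)$, and $\zl_\gl(Y)$ is the kernel of
$\ad Y$. The orbit $GY$ is \emph{separable} if its tangent space $T_Y(GY)$
equals $[\gl,Y]$, or equivalently if $\zl_\gl(Y)=\Lie Z_G(Y)$.

Fix a maximal torus $T$ and a Borel subgroup $B=TU$, with opposite $TU^-$.
The Lie algebras of $T,B,U,U^-$ are $\tl,\bl,\nl,\nl^-$. Let
$R\supset R^+\supset\Delta$ be the roots, the positive roots and the simple
roots, and put $r=|\Delta|$. For $i\neq0$, let $\nl_i$ be the sum of the root
spaces of height $i$. Choose root vectors $E_\alpha$ with
$[E_\alpha,E_{-\alpha}]=H_\alpha:=d\alpha^\vee(1)$. An element of $\gl$ is
nilpotent if and only if it has a conjugate in $\nl$. A nilpotent element $Y$
is \emph{regular} if $\dim Z_G(Y)=\dim T$.

A cocharacter $\lambda$ defines weight spaces $\gl(i;\lambda)$ and a
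parabolic subgroup $P=P(\lambda)$. The Lie algebra of its unipotent radical
is $\ul_P=\bigoplus_{i>0}\gl(i;\lambda)$. We put
\[
 \cn_F:=\bigcup_P\ul_P(F),
\]
where $P$ runs over the parabolic $F$-subgroups of $G$. Since
$\lambda(\pi)$ contracts $\ul_P(F)$ when $\lambda$ is defined over $F$, we
have $\cn_F\subset{}^G\omega$ for every neighbourhood $\omega$ of $0$.

A prime is \emph{good} if it divides no coefficient of the highest root of
any component of $R$ (cf.\ \cite[I.4.3]{SS70}). It is \emph{very good} if, in
addition, it does not divide the determinant of the Cartan matrix. The two
notions differ only for components of type $A_{n-1}$ with $p\mid n$.
Statements (1)--(4) are considered true when $p=0$.

\subsection{The integers $\kappa_v(G)$ and $\rho_v(G)$}
By definition, $\kappa_v(G)$ and $\rho_v(G)$ are the orders of the cokernels
of
\[
 \Phi:X_*(T)\to\Hom(\Z R,\Z)\qquad\text{and}\qquad
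 \Phi^\vee:X^*(T)\to\Hom(\Z R^\vee,\Z).
\]
Restricting $\Phi$ to $\Z R^\vee$ and $\Phi^\vee$ to $\Z R$ shows that both
orders divide the determinant of the Cartan matrix. Hence (2) implies
(1)+(3)+(4).

Let $G^{sc}$ be the simply connected cover of the derived group of $G$, and
let $G^{ad}$ be the adjoint group. We identify the parabolic subgroups of
groups with the same adjoint group. The natural maps
\[
 \gl^{sc}\xrightarrow{\ \iota\ }\gl\longrightarrow\gl^{ad}
\]
are defined over $F$, equivariant under $G^{ad}$, and bijective on root
spaces. On the Lie algebras of the maximal tori, the second is
$\Phi\otimes\Fb$ and the first is the transpose of $\Phi^\vee\otimes\Fb$.
Therefore
\begin{align}
 p\nmid\kappa_v(G)&\iff (d\alpha)_{\alpha\in\Delta}\text{ is linearly independent}
   \iff \gl\to\gl^{ad}\text{ is onto},\tag{$\kappa$}\label{e:kappa}\\
 p\nmid\rho_v(G)&\iff (H_\alpha)_{\alpha\in\Delta}\text{ is linearly independent}
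   \iff \iota\text{ is injective}.\tag{$\rho$}\label{e:rho}
\end{align}

\subsection{Three classical facts}\label{s:quoted}

\noindent\textbf{(A) Trace forms} \cite[I.5.3]{SS70}.
Let $G'\subset GL(V)$ be one of the following: $GL_n$, $SO_n$ or $Sp_{2n}$ in
its natural representation, or an adjoint group of exceptional type in its
adjoint representation. Assume that the characteristic is good, and that it
is not $2$ for $SO_n$ and $Sp_{2n}$. Then the form $\operatorname{tr}(YZ)$ is
nondegenerate on $\Lie G'$.

\medskip
\noindent\textbf{(B) The instability parabolic}
(Kempf \cite[\S3]{Ke78} and Rousseau; see also \cite[\S3]{Mc04}).
Let $v$ be a nonzero vector in a representation of $G^{ad}$ over $\Fb$. For a
nontrivial cocharacter $\lambda$, let $m(v,\lambda)$ be the least weight of
$\lambda$ occurring in $v$, and put
$\|\lambda\|^2=\sum_i i^2\dim\gl^{ad}(i;\lambda)$. Suppose that
$m(v,\lambda)>0$ for some $\lambda$. Then $m(v,\lambda)/\|\lambda\|$ attains a
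maximum, and all maximizing $\lambda$ give the same parabolic subgroup
$P(\lambda)$. We denote it by $P(v)$.

\medskip
\noindent\textbf{(C) A special compact subgroup} \cite[\S\S3.3--3.5]{Ti79}.
Let $S$ be a maximal $F$-split torus and $P_0\supset S$ a minimal parabolic
$F$-subgroup. There is a smooth affine $\co$-model $\cG$ of $G$, in which $S$
extends to a split torus, such that $K=\cG(\co)$ satisfies
\[
 G(F)=KP_0(F)=K\,Z_G(S)(F)\,K.
\]
For split $G$ one can take the Chevalley group scheme.

\medskip
We note three consequences of (C). Put $\Lambda=\Lie\cG$. This is a
$K$-stable lattice in $\gl(F)$ with $[\Lambda,\Lambda]\subset\Lambda$.
\begin{enumerate}[label=(C\arabic*)]
 \item $G(F)=C\,S(F)\,C$ for a compact set $C$, because $Z_G(S)(F)/S(F)$ is
 compact.
 \item Every parabolic $F$-subgroup is $P(\lambda)$ for a cocharacter
 $\lambda$ of a $K$-conjugate of $S$. For such $\lambda$ we have
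 $\Lambda=\bigoplus_i\bigl(\Lambda\cap\gl(i;\lambda)\bigr)$.
 \item If $m\geq1$ and $Z\in\pi^m\Lambda$, then some $k\in K$ satisfies
 $\Ad(k)\equiv1+\ad Z$ modulo $\pi^{2m}\End(\Lambda)$. Indeed, $Z$ defines a
 point in the kernel of $\cG(\co/\pi^{2m})\to\cG(\co/\pi^m)$, and this point
 lifts to $K$ by smoothness.
\end{enumerate}

\section{Regular nilpotent orbits}
This section takes place over $\Fb$. Put
\[
 X=\sum_{\alpha\in\Delta}E_\alpha,\qquad X^-=\sum_{\alpha\in\Delta}E_{-\alpha},
\]
and let $\nl'$ be the open set of elements of $\nl$ whose components along
the simple roots are all nonzero.

\subsection{The orbit of $X$}
The next proposition is known; see \cite{Sp66}, \cite{Ke87} and
\cite[Lemma 3.1.1]{Ri17}. We include a proof that works in every
characteristic. It uses the affine space $X^-+\bl$ familiar from Kostant's
section.

\begin{pro}\label{p:reg}\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
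 \item If $Y\in\nl'$ and $gY\in\bl$, then $g\in B$.
 \item $\nl'=BX$.
 \item The regular nilpotent elements form the orbit $GX$, and
 $Z_G(X)\subset Z(G)U$.
\end{enumerate}
\end{pro}
\begin{proof}
(a) Write $g=b_1\dot wb_2$ by the Bruhat decomposition. Then $b_2Y\in\nl'$
and $\dot wb_2Y\in\bl$. So $w\Delta\subset R^+$, and $w=1$.

(b) Let $Y\in\nl'$. By (a), the morphism
\[
 \phi:U^-\to\gl/\bl\cong\nl^-,\qquad u\mapsto uY,
\]
has $\phi^{-1}(0)=\{1\}$. The set $\phi^{-1}(\nl_{-1})$ is defined by
$\dim U^--r$ equations, so it has a component through $1$ of dimension at
least $r$. This component maps to the $r$-dimensional space $\nl_{-1}$ with
one fibre a point, hence dominantly. Its image therefore contains a vector
whose $r$ coordinates are all nonzero. Adjusting by an element of $T$, we
find $g\in G$ with $gY\in X^-+\bl$.

Write $g=u\dot wb$ with $u\in U$ and $b\in B$. Since $X^-+\bl$ is $U$-stable,
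$\dot wbY$ lies in $(X^-+\bl)\cap\dot w\nl$. This forces
$-\Delta\subset wR^+$, so $\dot w\nl=\nl^-$ and $\dot wbY=X^-$. Thus all
elements of $\nl'$ are conjugate to $X^-$. By (a) they are $B$-conjugate to
each other.

(c) By (a) and (b), $Z_G(X)$ lies in $B$ and has dimension
$\dim B-\dim\nl=\dim T$. If $tu\in TU$ fixes $X$, then the components of
height $1$ show that $\alpha(t)=1$ for all $\alpha\in\Delta$, so $t$ is
central. Finally, if $Y\in\nl$ is regular, then $\dim BY\geq\dim\nl$, so $BY$
meets $\nl'$.
\end{proof}

\subsection{Separability and the root datum}
The map $\ad X:\bl\to\nl$ is analysed type by type in \cite{Sp66} and in the
appendix of \cite{Wi17}. We avoid this by deforming $X$ to an element whose
semisimple part has a centralizer of full semisimple rank. Subsystems of full
rank play a similar role in Herpel's work on smooth centralizers \cite{He13}.

\begin{lem}\label{l:bad}
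If $[\bl,X]=\nl$, then $p$ is good and $p\nmid\kappa_v(G)$.
\end{lem}
\begin{proof}
In height $1$ the hypothesis says that $[\tl,X]=\nl_1$. So the $d\alpha$,
$\alpha\in\Delta$, are linearly independent, and $p\nmid\kappa_v(G)$ by
\eqref{e:kappa}.

Suppose that $p$ divides the coefficient of a simple root $\beta$ in the
highest root $\theta$ of its component. Choose $s\in\tl$ with
$d\beta(s)\neq0$ and $d\alpha(s)=0$ for all other $\alpha\in\Delta$.
Surjectivity is an open condition, so after multiplying $s$ by a suitable
nonzero scalar we have $[\bl,s+X]=\nl$. Put
\[
 R_s=\{\alpha\in R^+: d\alpha(s)=0\},\qquad
 \nl^s=\bigoplus_{\alpha\in R_s}\Fb E_\alpha .
\]
Let $\Delta_s$ be the set of elements of $R_s$ that are not a sum of two
elements of $R_s$. The set $R_s$ contains $\theta$ and
$\Delta\setminus\{\beta\}$, so it spans a space of dimension $r$ over $\Q$.
Hence $|\Delta_s|\geq r$.

The root element $u_\alpha(x)$ changes an element of $s+\nl$ by
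$-x\,d\alpha(s)E_\alpha$ plus terms of greater height. Removing components in
order of increasing height, we can therefore conjugate $s+X$ by $U$ to $s+N$
with $N\in\nl^s$. Then $[\bl,s+N]=\nl$. The map $\ad(s+N)$ commutes with the
diagonalizable map $\ad s$, and passing to the kernel of $\ad s$ gives
\[
 [\tl+\nl^s,N]=\nl^s .
\]
The elements of $[\nl^s,N]$ have no components along $\Delta_s$. So the map
$h\mapsto(d\alpha(h)N_\alpha)_{\alpha\in\Delta_s}$ from $\tl$ to
$\Fb^{\Delta_s}$ is onto, where the $N_\alpha$ are the coordinates of $N$.
Thus the $d\alpha$, $\alpha\in\Delta_s$, are linearly independent. But they
lie in the $r$-dimensional span of the $d\gamma$, $\gamma\in\Delta$, and they
vanish at $s$ while $d\beta$ does not. This gives $|\Delta_s|\leq r-1$, a
contradiction.
\end{proof}

\begin{cor}\label{c:regsep}
If the regular nilpotent orbit is separable, then $p$ is good and
$p\nmid\kappa_v(G)\rho_v(G)$.
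\end{cor}
\begin{proof}
By Proposition \ref{p:reg}, $\zl_\gl(X)=\Lie Z_G(X)$ lies in $\bl$ and has
dimension $\dim T$. Hence $[\bl,X]=\nl$, and Lemma \ref{l:bad} applies.
Moreover $\ad X$ is injective on $\nl_{-1}$, and $[X,E_{-\alpha}]=H_\alpha$
for $\alpha\in\Delta$. So $p\nmid\rho_v(G)$ by \eqref{e:rho}. (This last
step is as in \cite{Wi17}.)
\end{proof}

\section{Howe's conjecture when $p$ is bad or divides $\kappa_v(G)$}
\label{s:neg}
In this section $p>0$ and $G$ is $F$-split. We write $F=\Fq((\pi))$ and take
$G$, $T$, $B$ and the $E_\alpha$ to be defined over $\Fq$. The continuous
derivation $\partial=d/d\pi$ acts on $\gl(F)=\gl(\Fq)\otimes F$.

\subsection{An invariant obtained by differentiation}

\begin{pro}\label{p:chi}
Let $H$ be $G$ or $B$, with Lie algebra $\hl$, and put $\Omega=HX$. If
$[\hl,X]\neq T_X\Omega$, then there is a continuous $H(F)$-invariant function
$\chi:\Omega(F)\to F$ that takes infinitely many values.
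\end{pro}
\begin{proof}
By Proposition \ref{p:reg}, the stabilizer of $X$ in $H$ is $Z_G(X)$, and it
acts on $\gl$ through a unipotent group. So it fixes a nonzero linear form
$\ell$ on $T_X\Omega$ that vanishes on $[\hl,X]$. As $\Fq$ is perfect,
$Z_G(X)$ is defined over $\Fq$, and we may take $\ell$ to be defined over
$\Fq$. On the tangent bundle $T\Omega\subset\Omega\times\gl$ we get a
well-defined function
\[
 f(hX,hv)=\ell(v)\qquad(h\in H,\ v\in T_X\Omega).
\]
It is $H$-invariant and linear in the second variable, and $f(Y,[Z,Y])=0$ for
all $Z\in\hl$.

A power of $f$ is regular. Indeed, the morphism
$\mu:H\times T_X\Omega\to T\Omega$, $(h,v)\mapsto(hX,hv)$, is a base change
of the orbit map, so it is faithfully flat. The function $f\circ\mu$ is
regular. Its two pull-backs to the fibre product of $\mu$ with itself agree
at all geometric points, so their difference is nilpotent. Their $Q$-th powers
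are therefore equal for some power $Q$ of $p$. By descent, $f^Q$ is a regular
function on $T\Omega$, defined over $\Fq$.

The map $a\mapsto a+\varepsilon\,\partial a$ is a homomorphism of
$\Fq$-algebras from $F$ to $F[\varepsilon]/(\varepsilon^2)$. Applying it to
points of the $\Fq$-varieties $\Omega$ and $H$, we see that
$\partial Y\in T_Y\Omega$ for $Y\in\Omega(F)$, and that for $h\in H(F)$
\[
 \partial(hY)=h\bigl(\partial Y+[Z,Y]\bigr),\qquad
 \text{where }Z=h^{-1}\partial h\in\hl(F).
\]
Hence
\[
 \chi(Y):=f(Y,\partial Y)^Q
\]
is a continuous $H(F)$-invariant function from $\Omega(F)$ to $F$.

Choose $v\in(T_X\Omega)(\Fq)$ with $\ell(v)=1$. Since $\Omega$ is smooth,
there is a point $Y(t)\in\Omega(\Fq[[t]])$ with $Y(t)\equiv X+tv$ modulo
$t^2$. The power series $f^Q(Y(t),Y'(t))$ has constant term $1$. By the chain
rule,
\[
 |\chi(Y(a))|=|\partial a|^Q\qquad\text{for }a\in\pi\co .
\]
Taking $a=\pi^m$ with $p\nmid m$ gives infinitely many values.
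\end{proof}

\subsection{Invariant distributions}

\begin{thm}\label{t:fail}
Let $G$ be $F$-split, and suppose that $p$ is bad or divides $\kappa_v(G)$.
Then $J_L(\omega)$ is infinite-dimensional for every lattice $L$ and every
compact neighbourhood $\omega$ of $0$.
\end{thm}
\begin{proof}
By Lemma \ref{l:bad} we have $[\bl,X]\neq\nl$. So Proposition \ref{p:chi}
applies to $H=B$ and $\Omega=\nl'$. Let $m\geq1$. Taking inverse images of
disjoint discs under $\chi$, we obtain disjoint, non-empty, open,
$B(F)$-stable subsets $V_1,\dots,V_m$ of $\nl'(F)$. Take $K$ as in (C), so
that $G(F)=KB(F)$, and let $dY$ be a Haar measure on $\nl(F)$. For
$\varphi\in C_c^\infty(\gl(F))$ put
\[
 I_i(g)=\int_{V_i}\varphi(gY)\,dY,\qquad D_i(\varphi)=\int_K I_i(k)\,dk .
\]
For $b\in B(F)$ we have $I_i(gb)=|\det\Ad(b)|_\nl|^{-1}I_i(g)$. So $I_i$ is a
density on $G(F)/B(F)$, and its integral $D_i(\varphi)$ is unchanged when
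$\varphi$ is conjugated by $G(F)$.

Each $D_i$ is a nonzero positive Radon measure carried by the Borel set
$\Ad(K)V_i$. These sets are disjoint by Proposition \ref{p:reg}(a), so
$D_1,\dots,D_m$ are linearly independent. The space $C_c^\infty(\gl(F))$ is
the increasing union of the spaces $C_c(\gl(F)/\pi^aL)$. Hence the $D_i$
remain independent on $C_c(\gl(F)/\pi^aL)$ for some $a$.

Push the $D_i$ forward by $Y\mapsto\pi^{-a}Y$. This gives $m$ invariant
distributions that are independent on $C_c(\gl(F)/L)$. They are supported in
$\Ad(K)\nl(F)$, because this set is closed and stable under scalars. Since
$\Ad(K)\nl(F)\subset\cn_F\subset{}^G\omega$, we get $\dim J_L(\omega)\geq m$.
\end{proof}

\section{Howe's conjecture in good characteristic}
From here on $G$ need not be split, and $p=0$ is allowed.

\subsection{The parabolic subgroup of a nilpotent element}
The group $G^{ad}$ acts on $\gl^{sc}$. We write $\gl^{ad}\cdot N$ for the
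image of the differential of the orbit map at $N$, and $\ul_P^{sc}$ for the
analogue of $\ul_P$ in $\gl^{sc}$.

\begin{pro}\label{p:par}
Assume that $p$ is good.
\begin{enumerate}[label=(\alph*),noitemsep]
 \item $G^{ad}$ has finitely many nilpotent orbits in $\gl^{sc}$, and
 $T_N(G^{ad}N)=\gl^{ad}\cdot N$ for every nilpotent $N\in\gl^{sc}$.
 \item For every nilpotent $N\in\gl^{sc}(F)$ there is a parabolic
 $F$-subgroup $P$ such that $N\in\ul_P^{sc}\subset\gl^{ad}\cdot N$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $E\subset F^s$ be the algebraic closure of the prime field. Over $F^s$
the groups $G^{sc}$ and $G^{ad}$ are split, so they come from groups over
$E$. For each component of $R$ take the group over $E$ given by (A), using
$GL_n$ for type $A_{n-1}$. Let $G'\subset GL(V)$ be their product, acting on
the direct sum of the representations. Its adjoint group is $G^{ad}$. The map
$\gl^{sc}\to\gl'=\Lie G'$ is injective. In type $A$ it is the inclusion
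$\mathfrak{sl}_n\subset\Gl_n$, and in the other types $p$ is very good, so
\eqref{e:rho} applies. We regard $\gl^{sc}$ as a subspace of $\gl'$. The
orbits of $G'$ and $G^{ad}$ in it coincide, and
$[\gl',N]\subset\gl^{ad}\cdot N$ for $N\in\gl^{sc}$.

(a) This is Richardson's argument. By (A) we have
$\Gl(V)=\gl'\oplus\gl'^\perp$, and both summands are stable under $\ad\gl'$.
Let $\mathcal C$ be one of the finitely many $GL(V)$-classes of nilpotent
matrices, and let $N\in\mathcal C\cap\gl'$. The stabilizer of $N$ in $GL(V)$
is open in the linear space $\zl_{\Gl(V)}(N)$, so
$T_N\mathcal C=[\Gl(V),N]$. Therefore
\[
 T_N(G'N)\subset T_N(\mathcal C\cap\gl')\subset[\Gl(V),N]\cap\gl'
 =[\gl',N]\subset T_N(G'N).
\]
Thus $G'N$ is separable and is open in $\mathcal C\cap\gl'$. The orbits in
$\mathcal C\cap\gl'$ are therefore its connected components. This proves (a).
Since $\mathcal C\cap\gl'$ is defined over the algebraically closed field
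$E$, it also shows that each of these orbits has an $E$-point.

(b) If $N=0$, take $P=G$. Otherwise let $P=P(N)$ be given by (B). Then
$N\in\ul_P^{sc}$. By its definition, the map $N\mapsto P(N)$ commutes with
conjugation, and with the automorphisms of $\Fb$ over a field of definition
of $G^{ad}$. In particular $Z_{G'}(N)$ normalizes the parabolic subgroup
$P'\subset G'$ corresponding to $P$, so it lies in $P'$. Separability gives
$\zl_{\gl'}(N)\subset\pl'=\Lie P'$. The trace form on $\gl'$ is invariant and
nondegenerate, and taking orthogonal complements in $\gl'$ yields
\[
 \ul_P^{sc}=\pl'^\perp\subset\zl_{\gl'}(N)^\perp=[\gl',N]\subset\gl^{ad}\cdot N .
\]

It remains to see that $P$ is defined over $F$. Let $N_0$ be an $E$-point of
the orbit of $N$. Then $P(N_0)$ is a point of a flag variety over $E$ that is
fixed by $\Aut(\Fb/E)$. The fixed field of this group is $E$, so $P(N_0)$ is
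defined over $E$. The orbit map $G'\to G'N_0$ is smooth, so $N=gN_0$ for some
$g\in G'(F^s)$. Hence $P=gP(N_0)g^{-1}$ is defined over $F^s$. Finally $P$ is
stable under $\operatorname{Gal}(F^s/F)$, because $N$ is an $F$-point.
\end{proof}

\begin{cor}\label{c:par}
Assume that $p$ is good and $p\nmid\kappa_v(G)$.
\begin{enumerate}[label=(\alph*),noitemsep]
 \item For every $N\in\cn_F$ there is a parabolic $F$-subgroup $P$ such that
 $N\in\ul_P\subset[\gl,N]$.
 \item Suppose also that $p\nmid\rho_v(G)$. Then $G$ has finitely many
 nilpotent orbits in $\gl$, all of them are separable, and every nilpotent
 element of $\gl(F)$ lies in $\cn_F$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{e:kappa} we have $\gl^{ad}\cdot N=[\gl,N]$ for all $N\in\gl$. For
every parabolic $F$-subgroup $P$, the map $\iota$ is an $F$-isomorphism from
$\ul_P^{sc}$ to $\ul_P$. So each $N\in\cn_F$ is the image of a nilpotent
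element of $\gl^{sc}(F)$, and (a) follows by applying $\iota$ to Proposition
\ref{p:par}(b).

In (b), the map $\iota$ identifies $\gl^{sc}$ with a $G$-stable $F$-subspace
of $\gl$, by \eqref{e:rho}. This subspace contains $\nl$, hence all nilpotent
elements. The three assertions now follow from Proposition \ref{p:par}.
\end{proof}

\subsection{Descent}
We give $\gl(F)$ the norm $|Y|=\min\{|x|:x\in F,\ Y\in x\Lambda\}$, whose
unit ball is $\Lambda$.

\begin{lem}\label{l:descent}
Assume that $p$ is good and $p\nmid\kappa_v(G)$, and let
$\omega\subset\gl(F)$ be compact. There is a constant $c\geq1$ with the
following property. For every $Y\in{}^G\omega$ with $|Y|>c$, there are a
lattice $M\supset\Lambda$ and an element $g\in G(F)$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
 \item every coset of $\Lambda$ in $Y+M$ is $K$-conjugate to $Y+\Lambda$;
 \item $gM\supset\Lambda$, and all elements of $g(Y+M)$ have norm less than
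 $|Y|$.
\end{enumerate}
\end{lem}
\begin{proof}
Otherwise there is a sequence $Y_j\in{}^G\omega$, with
$|Y_j|=|\pi|^{-n_j}\to\infty$, such that no $Y_j$ admits $M$ and $g$. After
passing to a subsequence, $\pi^{n_j}Y_j$ converges to some $N$ with $|N|=1$.

We first show that $N\in\cn_F$. By (C1) we can write $Y_j=x_js_jW_j$ with
$x_j\in C$, $s_j\in S(F)$ and $W_j$ bounded. Pass to a subsequence for which
$x_j$ converges to some $x$ and all $s_j$ lie in one closed Weyl chamber.
There is then a minimal parabolic $F$-subgroup $P_1\supset S$ such that
$|\alpha(s_j)|\leq1$ for all $j$ and all weights $\alpha$ of $S$ in
$\gl/\ul_{P_1}$. So $s_jW_j$ is bounded modulo $\ul_{P_1}(F)$, and
\[
 x^{-1}N=\lim_j\pi^{n_j}s_jW_j\in\ul_{P_1}(F).
\]

Now take $P$ with $N\in\ul_P\subset[\gl,N]$ from Corollary \ref{c:par}(a),
and write $P=P(\lambda)$ as in (C2). Let $g=\lambda(\pi^e)$, with $e\geq1$ so
large that $|gN|<1$. Since $\Lambda$ is graded by $\lambda$,
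\[
 g^{-1}\Lambda\subset\Lambda+\ul_P(F)\subset\Lambda+[\gl(F),N].
\]
Hence for some $a\geq1$ the lattice
\[
 M:=\Lambda+\pi^{-a}[\Lambda,N]
\]
contains $g^{-1}\Lambda$. Neither $M$ nor $g$ depends on $j$, and
$|gY_j|/|Y_j|\to|gN|<1$. So (ii) holds for $Y=Y_j$ when $j$ is large.

Take $j$ so large that, in addition, $Y=Y_j$ and $n=n_j$ satisfy $n\geq2a$
and $\pi^nY\in N+\pi^a\Lambda$. A coset of $\Lambda$ in $Y+M$ has the form
\[
 Y+\pi^{-a}[W,N]+\Lambda=Y+[Z,Y]+\Lambda,
 \qquad\text{with }W\in\Lambda\text{ and }Z=\pi^{n-a}W.
\]
By (C3), some $k\in K$ has $\Ad(k)\equiv1+\ad Z$ modulo
$\pi^{2(n-a)}\End(\Lambda)$. Since $Y\in\pi^{-n}\Lambda$ and $2(n-a)\geq n$,
the coset equals $k(Y+\Lambda)$. So (i) holds as well, contrary to the choice
of $Y_j$.
\end{proof}

\subsection{The classification for Howe's conjecture}

\begin{thm}\label{t:howe}
If $p$ is good and $p\nmid\kappa_v(G)$, then $G$ satisfies Howe's conjecture.
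For $F$-split $G$ the converse holds.
\end{thm}
\begin{proof}
The converse is Theorem \ref{t:fail}. Assume that $p$ is good and
$p\nmid\kappa_v(G)$. Every lattice $L$ contains some $\pi^a\Lambda$, and then
$J_L(\omega)$ is a quotient of
$J_{\pi^a\Lambda}(\omega)\cong J_\Lambda(\pi^{-a}\omega)$. So it is enough to
treat $L=\Lambda$.

Let $c$ be given by Lemma \ref{l:descent}, and write $D(A)$ for the value of
a distribution $D$ on the characteristic function of $A$. The ball of radius
$c$ contains finitely many cosets of $\Lambda$. It suffices to show that a
distribution $D\in J(\omega)$ vanishing on these cosets vanishes on all
cosets. We use induction on the norm, which is constant on each coset other
than $\Lambda$.

If a coset does not meet ${}^G\omega$, then, being open, it does not meet the
support of $D$. Otherwise it is $Y+\Lambda$ with $Y\in{}^G\omega$, and we may
assume that $|Y|>c$. By (i) and the invariance of $D$,
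\[
 [M:\Lambda]\,D(Y+\Lambda)=D(Y+M)=D\bigl(g(Y+M)\bigr).
\]
By (ii), the set $g(Y+M)$ is a finite union of cosets of $\Lambda$ of smaller
norm. So the right-hand side is zero.
\end{proof}

\section{The classification for separability}
The condition on $p$ in the next theorem says that $p$ is \emph{pretty good}
in the sense of Herpel, who showed that it is equivalent to the smoothness of
the centralizers of all closed subgroup schemes \cite{He13}.

\begin{thm}\label{t:sep}
For every $G$ the following are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
 \item $p$ is good and $p\nmid\kappa_v(G)\rho_v(G)$;
 \item every nilpotent orbit is separable;
 \item the regular nilpotent orbit is separable.
\end{enumerate}
They hold when $p$ is very good.
\end{thm}
\begin{proof}
Corollary \ref{c:par}(b) gives (a)$\Rightarrow$(b), the implication
(b)$\Rightarrow$(c) is trivial, and Corollary \ref{c:regsep} gives
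(c)$\Rightarrow$(a). The last assertion was noted in \S\ref{s:not}.
\end{proof}

\section{The number of rational nilpotent orbits}

\begin{thm}\label{t:fin}
If the conditions of Theorem \ref{t:sep} hold, then $G(F)$ has finitely many
nilpotent orbits in $\gl(F)$. If they fail and $G$ is $F$-split, then there
are infinitely many regular nilpotent $G(F)$-orbits.
\end{thm}
\begin{proof}
The second assertion is Proposition \ref{p:chi} with $H=G$.

Assume that the conditions hold. By Corollary \ref{c:par}(b) there are
finitely many nilpotent orbits over $\Fb$. So it suffices to bound the number
of $G(F)$-orbits in $\Omega(F)=\Omega\cap\gl(F)$ for one such orbit $\Omega$.
We use three properties of this set.
\begin{itemize}
 \item It is stable under $F^\times$. Indeed, $\Fb^\times$ permutes the
 finitely many nilpotent orbits, and a divisible group acts trivially on a
 finite set.
 \item Every $G(F)$-orbit in it is open. Indeed, the orbit maps are smooth by
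 separability, so the implicit function theorem applies.
 \item It lies in $\cn_F\subset{}^G\Lambda$, by Corollary \ref{c:par}(b).
\end{itemize}
Let $c$ be given by Lemma \ref{l:descent} for $\omega=\Lambda$. Say that a
coset of $\Lambda$ \emph{isolates} a $G(F)$-orbit $O\subset\Omega(F)$ if its
intersection with $\Omega(F)$ is non-empty and contained in $O$.

Suppose that $Y+\Lambda$ isolates $O$, with $Y\in O$ and $|Y|>c$. By (i) we
have $(Y+M)\cap\Omega(F)\subset O$. By (ii), the coset $gY+\Lambda$ is
contained in $g(Y+M)$, so it also isolates $O$, and $|gY|<|Y|$. Repeating
this, we see that an orbit isolated by some coset is isolated by a coset in
the ball of radius $c$.

Now let $O_1,\dots,O_m$ be distinct orbits in $\Omega(F)$, and choose
$Y_i\in O_i$. For large $a$ we have $(Y_i+\pi^a\Lambda)\cap\Omega(F)\subset O_i$
for all $i$. So the $m$ distinct orbits $\pi^{-a}O_i$ are isolated by cosets
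of $\Lambda$, and hence by cosets in the ball of radius $c$. A coset isolates
at most one orbit. Therefore $m$ is at most the number of cosets of $\Lambda$
in that ball.
\end{proof}

This completes the proof of the Main Theorem.

The two converses in it do need a hypothesis on the $F$-form. Let $D$ be a
central division algebra of degree $p>0$ over $F$, and let $G=SL_1(D)$. Then
$G(F)$ is compact, so ${}^G\omega$ is compact for every compact $\omega$, and
(8) holds. The only nilpotent element of $\gl(F)\subset D$ is $0$, so (7)
holds. But $\kappa_v(G)=p$, so (3), (5) and (6) fail.

\end{document}
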